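\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Classical matrix orthogonal polynomials]
{Classical matrix orthogonal polynomials: their structure and the wildness of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the matrix versions of the characterization problems of Hahn, of Al-Salam and Chihara, and of Ismail. For positive definite weights we prove that all three are wild: each contains the classification of pairs of Hermitian matrices up to unitary similarity. In particular, every finite dimensional unitary representation of the modular group gives an explicit family of matrix Askey-Wilson polynomials whose divided differences of all orders are orthogonal. In the opposite direction, we prove that every irreducible sequence of matrix orthogonal polynomials whose derivatives of all orders are orthogonal satisfies a hypergeometric equation with scalar leading coefficient, and we obtain the form of its weight when the support is bounded.
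\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $0<q<1$. Let $\cD$ stand either for the derivative $D$ or for the Askey-Wilson operator
$$
(\cD_qf)(x)=\frac{\breve f(q^{1/2}z)-\breve f(q^{-1/2}z)}{(q^{1/2}-q^{-1/2})(z-z^{-1})/2},\qquad \breve f(z)=f(x),\quad x=\frac{z+z^{-1}}2 .
$$
Two conditions on an orthogonal polynomial sequence (OPS) $(P_n)_{n\ge0}$ single out the classical families. One is the orthogonality of $(\cD P_n)_{n\geq1}$. The other is the structure relation
\begin{equation}\label{SR}
\pi(x)\,\cD P_n(x)=P_{n+1}(x)a_n+P_n(x)b_n+P_{n-1}(x)c_n,\qquad \deg\pi\le2 .
\end{equation}
For $\cD=D$ and a positive measure, each of them leads to the Hermite, Laguerre and Jacobi polynomials, by theorems of Hahn \cite{Hahn} and of Al-Salam and Chihara \cite{AC}. For $\cD=\cD_q$, Castillo, Mbouna and Petronilho \cite{CMP} showed that \eqref{SR} leads to the continuous $q$-Jacobi polynomials, the Chebyshev polynomials of the first kind and special Al-Salam-Chihara polynomials. This settled the first part of a conjecture of Ismail \cite[Conjecture 24.7.8]{Ismail}. Each answer is a short list. We ask what becomes of these lists for matrix polynomials.

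Let $\cP=\C^N[x]$. A \emph{weight} of size $N$ is a positive semidefinite matrix measure $W$ on $\R$, with finite moments, such that $\langle f,g\rangle=\int f^*\,dW\,g$ is positive definite on $\cP$. We identify absolutely continuous weights with their densities. The OPS of $W$ consists of the monic $N\times N$ polynomials $P_n$ of degree $n$ with $\int x^j\,dW\,P_n=0$ for $j<n$. It satisfies
\begin{equation}\label{TTRR}
xP_n=P_{n+1}+P_nB_n+P_{n-1}C_n,\qquad \det C_n\ne0\quad(n\geq1).
\end{equation}
We call it \emph{$\cD$-classical} if, for every $k\geq1$, the sequence $(\cD^kP_n)_{n\ge k}$ is orthogonal with respect to some weight $W_k$. We put $W_0=W$.

An \emph{intertwiner} from an OPS $(\widetilde P_n)$ to an OPS $(P_n)$ is a constant matrix $G$ with $P_nG=G\widetilde P_n$ for all $n$. Two OPS are \emph{equivalent} if there is an invertible intertwiner. An OPS is \emph{irreducible} if its only self-intertwiners are scalars. This amounts to saying that it is not equivalent to a direct sum of OPS of smaller sizes.

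\begin{problem}\label{prob}
Describe, up to equivalence, the irreducible $\cD$-classical OPS, and the irreducible OPS that satisfy \eqref{SR} with a matrix polynomial $\pi$ and matrices $a_n,b_n,c_n$, where $\det c_n\neq0$ for $n\ge1$.
\end{problem}

The closest earlier work is that of Cantero, Moral and Vel\'azquez \cite{CMV}. They proved that orthogonality of the derivatives is equivalent to a Pearson equation $(W\Phi)'=W\Psi$ with $\deg\Phi\le2$ and $\deg\Psi\le1$, and suggested such properties as a route to classification theorems. They also proved the conjecture of Dur\'an and Gr\"unbaum that a scalar $\Phi$ gives only direct sums of scalar weights. This is why $\pi$ is allowed to be a matrix in Problem \ref{prob}.

Irreducible $D$-classical families of every size were later found \cite{KRR,IKR,KR}, and van Pruijssen and Rom\'an \cite{PR} gave a method for deriving such families from Gelfand pairs. Matrix analogues of some Askey-Wilson polynomials appear in \cite{AKR,GIK}. Casper and Yakimov \cite{CY} solved the related matrix Bochner problem up to Darboux transformations, under a fullness hypothesis; their theorem does not decide which weights are classical in the above sense. As far as we know, the number of essential parameters in the published classical families does not grow with $N$.

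Our first theorem shows that there are many more solutions. For $\bt=(t_1,\dots,t_5)\in(-1,1)^5$ with exactly one entry equal to zero, let
$$
w(x;\bt)=\frac{(z^2,z^{-2};q)_\infty}{\sqrt{1-x^2}\,\prod_{i}(t_iz,t_i/z;q)_\infty},\qquad -1<x<1,
$$
and let $p_n(x;\bt)$ be the Askey-Wilson polynomial whose parameters are the four nonzero entries of $\bt$, normalized as in \cite[Section 14.1]{KLS}. Let $\bt^{(i)}$ be obtained from $\bt$ by multiplying every entry except the $i$th by $q$. Put $\varepsilon_1=\varepsilon_2=1$ and $\varepsilon_3=\varepsilon_4=\varepsilon_5=-1$.

\begin{theorem}\label{T1}
Let $1>t_1>\dots>t_5>-1$, one of these numbers being zero. Let $\Pi_1,\dots,\Pi_5$ be orthogonal projections on $\C^N$ such that
\begin{equation}\label{five}
\Pi_1+\Pi_2=\Pi_3+\Pi_4+\Pi_5=I .
\end{equation}
Then
\begin{equation}\label{WAW}
W(x)=\sum_{i=1}^5\varepsilon_it_i\,w(x;\bt^{(i)})\,\Pi_i
\end{equation}
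is a weight on $[-1,1]$ and its OPS is $\cD_q$-classical. The weight $W_k$ is obtained on replacing $\bt$ by $q^{k/2}\bt$. There are invertible constant matrices $E_n$ such that
\begin{equation}\label{explicit}
P_n(x)E_n=W(x)^{-1}\sum_{i=1}^5\varepsilon_it_i\,w(x;\bt^{(i)})\,p_n(x;\bt^{(i)})\,\Pi_i .
\end{equation}
For fixed $\bt$, the intertwiners between two such OPS are exactly the matrices $G$ with $\Pi_iG=G\widetilde\Pi_i$ for all $i$.
\end{theorem}

Since $PSL_2(\mathbb Z)=\mathbb Z_2*\mathbb Z_3$, a solution of \eqref{five} is the same thing as a unitary representation of the modular group on $\C^N$. Thus each irreducible representation gives an irreducible four-parameter family of matrix Askey-Wilson polynomials, and inequivalent representations give inequivalent families.

We say that a class of OPS is \emph{wild} if, for every $m$, one can attach to each pair $(K,L)$ of positive definite $m\times m$ matrices a member of the class of size $3m$, in such a way that the intertwiners between two of these members are exactly the matrices
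\begin{equation}\label{wild}
\diag(g,g,g),\qquad Kg=g\widetilde K,\quad Lg=g\widetilde L .
\end{equation}
By polar decomposition, two such members are equivalent if and only if the pairs are unitarily similar. Taking $K=I+\operatorname{Re}X$ and $L=I+\operatorname{Im}X$ with $\|X\|<1$, one sees that a list of the members of a wild class would include a list of all square matrices up to unitary similarity. That problem in turn contains the unitary classification of the representations of every quiver \cite{KS,Ser}.

\begin{theorem}\label{T2}
In each of the following cases, the class of $\cD$-classical OPS that also satisfy \eqref{SR}, with $\det c_n\ne0$ for $n\geq1$, is wild:
\begin{enumerate}
\item[(i)] $\cD=\cD_q$ and the support is $[-1,1]$;
\item[(ii)] $\cD=D$ and the support is $[0,1]$;
\item[(iii)] $\cD=D$ and the support is $[0,\infty)$.
\end{enumerate}
In {\rm(i)} one may use the weights \eqref{WAW} with the continuous $q$-Jacobi parameters $\bt=(a,q^{1/2}a,0,-q^{1/2}b,-b)$, for any $a,b\in(0,1)$. In {\rm(ii)} and {\rm(iii)} one may use, for any $\alpha,\beta>-1$,
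\begin{gather}
x^\alpha(1-x)^\beta\begin{pmatrix}(1-x)^2(I+K^2)+(1-x)L^2&x(1-x)K&x(1-x)L\\x(1-x)K&x^2I&0\\x(1-x)L&0&x^2(1-x)I\end{pmatrix},\label{WJ}\\
x^\alpha e^{-x}\begin{pmatrix}x^2(I+K^2)+x^3L^2&xK&x^2L\\xK&I&0\\x^2L&0&xI\end{pmatrix}.\label{WL}
\end{gather}
\end{theorem}

Hence the lists in \cite{Hahn,AC,CMP} have no matrix counterpart. For example, let $K$ be diagonal with strictly increasing entries and let $L$ have a positive first row. Even with the scalar parameters fixed, this gives irreducible and pairwise inequivalent solutions of size $N=3m$ that depend on $N^2/9+1$ real parameters.

Although the $D$-classical OPS cannot be listed, they all have the same structure. The Pearson equation alone gives a differential equation whose leading coefficient is the matrix $\Phi$. We show that there is always one whose leading coefficient is scalar.

\begin{theorem}\label{T3}
Let $(P_n)_{n\geq0}$ be an irreducible $D$-classical OPS. There exist a nonzero real scalar polynomial $\phi$ with $\deg\phi\le2$, a matrix polynomial $\psi$ with $\deg\psi\le1$, and constant matrices $\chi$ and $\lambda_n$ such that
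\begin{equation}\label{hyp}
\phi P_n''+\psi P_n'+\chi P_n=P_n\lambda_n,\qquad n=0,1,2,\dots,
\end{equation}
and the operator on the left is symmetric with respect to $W$.

If $W$ has bounded support then, after an affine change of variable, the support is $[0,1]$, one may take $\phi=x(1-x)$, and on $(0,1)$
\begin{equation}\label{form}
W_k=\phi^{k-1}\,T^*H_kT,\qquad k=0,1,2,\dots .
\end{equation}
Here $T$ is a fundamental solution of the Fuchsian system $2\phi T'=T\psi$, independent of $k$, and the $H_k$ are constant positive diagonal matrices. Moreover, there is a diagonal matrix polynomial $h$ such that $H_k$ is a scalar multiple of $h(0)h(1)\cdots h(k-1)$.
\end{theorem}

The matrices $\lambda_n$ are diagonalizable, by symmetry. So, for bounded support, the columns of $P_n$ in a suitable basis solve Tirao's matrix hypergeometric equation \cite{Tirao}. Up to transposition and a scalar factor in $T$, \eqref{form} is the form assumed in \cite{PR}. There, the requirements that $T$ be independent of $k$ and that $H_k$ be diagonal are described as restrictions justified by examples. Theorem \ref{T3} shows that they always hold.

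\begin{remark}
Theorem \ref{T3} uses the orthogonality of the derivatives of all orders with respect to positive weights. We do not know whether that of the first derivatives suffices. We do not treat a $\cD_q$-analogue of Theorem \ref{T3}, and Theorem \ref{T2} says nothing about weights supported on the whole line.
\end{remark}

\section{Preliminary results}

We begin with two lemmas that apply to both operators.

\begin{lemma}\label{Lint}
Let $W=\omega F$ and $\widetilde W=\omega\widetilde F$ be weights, where $\omega$ is a scalar weight and $F,\widetilde F$ are matrix polynomials. Then $G$ is an intertwiner between their OPS if and only if $WG=G'\widetilde W$ for some constant matrix $G'$.
\end{lemma}

\begin{proof}
Let $G$ be an intertwiner and put $G'=(\int W)G(\int\widetilde W)^{-1}$. Then $\int(WG-G'\widetilde W)\widetilde P_n=0$ for all $n$. So all moments of $\omega(FG-G'\widetilde F)$ vanish, and $FG=G'\widetilde F$. Conversely, if $WG=G'\widetilde W$, then $\int x^jW(G\widetilde P_n-P_nG)=0$ for $j<n$. The polynomial in parentheses has degree less than $n$, so it is zero.
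\end{proof}

Write $\langle\cdot,\cdot\rangle_k$ for the inner product of $W_k$, and put $\cV_n^k=(\cD^kP_n)\C^N$ for $n\ge k$ and $\cV_n=\cV_n^0$. Then $\cP=\bigoplus_{n\ge k}\cV_n^k$, and $\cD$ maps $\cV_n^k$ bijectively onto $\cV_n^{k+1}$ for $n>k$. The next lemma is the usual shift operator argument (cf.\ \cite{CMV,KRR}).

\begin{lemma}\label{Lshift}
Let $W_0,W_1,\dots$ be weights. Suppose that there are linear maps $R_k$ on $\cP$, raising degrees by at most one, such that
\begin{equation}\label{adj}
\langle\cD f,g\rangle_{k+1}=-\langle f,R_kg\rangle_k,\qquad f,g\in\cP .
\end{equation}
Then the OPS of $W_0$ is $\cD$-classical with weights $W_k$, and
\begin{equation}\label{rod}
R_0R_1\cdots R_{n-1}\C^N=\cV_n .
\end{equation}
If, in addition, $W_0\pi=SW_1$ with $\deg\pi\le2$ and $S$ constant and invertible, then \eqref{SR} holds with $\det c_n\neq0$ for $n\geq1$.
\end{lemma}

\begin{proof}
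If $f$ is $W_k$-orthogonal to the polynomials of degree less than $r$, then by \eqref{adj} $\cD f$ is $W_{k+1}$-orthogonal to those of degree less than $r-1$. The first assertion follows by induction on $k$. As the adjoint of $-\cD$, the map $R_k$ sends $\cV_n^{k+1}$ onto $\cV_n^k$, and this gives \eqref{rod}. Finally, $\pi\cD P_n$ has degree at most $n+1$, and $\int x^jW_0\pi\cD P_n=S\int x^jW_1\cD P_n$ is zero for $j\le n-2$ and invertible for $j=n-1$.
\end{proof}

All our examples are scalar weights multiplied by a rational matrix function whose inverse is a polynomial of degree at most two. We treat the two operators separately.

\subsection{Case $\cD=\cD_q$}
Keep the notation of Theorem \ref{T1}, and define $W_k$ by \eqref{WAW} with $\bt$ replaced by $q^{k/2}\bt$. Put $\ell_t(x)=1-2tx+t^2=(1-tz)(1-t/z)$. Then
\begin{equation}\label{M}
W=w(x;q\bt)\,M(x),\qquad M(x)=\sum_{i}\frac{\varepsilon_it_i\Pi_i}{\ell_{t_i}(x)} .
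\end{equation}
Let $o$ be the index with $t_o=0$, and for $i\ne o$ let $x_i=(t_i+t_i^{-1})/2$ be the zero of $\ell_{t_i}$. These four points are distinct.

\begin{lemma}\label{LQ}
The matrix $M$ is positive definite on $[-1,1]$, and $Q=M^{-1}$ is a polynomial of degree at most two. Moreover,
\begin{equation}\label{ker}
Q(x_i)\Pi_i=0\quad(i\neq o),\qquad \deg(Q\Pi_o)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in[-1,1]$ the function $\kappa(t)=t/\ell_t(x)$ has derivative $(1-t^2)/\ell_t(x)^2>0$ on $(-1,1)$. By \eqref{five}, $M\ge(\kappa(t_2)-\kappa(t_3))I>0$. Let $A=t_1\Pi_1+t_2\Pi_2$ and $B=t_3\Pi_3+t_4\Pi_4+t_5\Pi_5$. Then
$$
M=\ell_A^{-1}A-B\ell_B^{-1}=\ell_A^{-1}(A\ell_B-\ell_AB)\ell_B^{-1}.
$$
The middle factor equals $C=A-B+AB^2-A^2B$, which does not depend on $x$. It is invertible because $M$ is. Thus $Q=\ell_BC^{-1}\ell_A$.

Taking residues in $QM=I$ gives the first part of \eqref{ker}. Since $\sum_i\varepsilon_i\Pi_i=0$, we have
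\begin{equation}\label{Minf}
M=\frac{\varepsilon_o\Pi_o}{2x}+O(x^{-2}),\qquad x\to\infty,
\end{equation}
and the second part follows from $QM=I$ as well.
\end{proof}

\begin{lemma}\label{LAW}
There are linear maps $R_k$ on $\cP$, raising degrees by at most one, such that $\cD_q(W_{k+1}g)=W_kR_kg$ for $g\in\cP$. They satisfy \eqref{adj}.
\end{lemma}

\begin{proof}
It is enough to take $k=0$. We continue $\breve w$ from the upper half of the unit circle by means of $\sqrt{1-x^2}=(z-z^{-1})/(2\mathrm i)$. It is odd under $z\mapsto1/z$, and the product formula gives
$$
\breve w(q^{1/2}z;q^{1/2}\bt)=-q^{-1/2}z^{-2}\prod_j(1-t_jz)\;\breve w(z;\bt).
$$
Using this with $q\bt$ in place of $\bt$, we get $\breve W_1(q^{1/2}z)=\breve W_0(z)\Gamma(z)$, where
$$
\Gamma(z)=-z^{-2}\prod_{j\ne o}(1-qt_jz)\;\breve Q(z)\,\Sigma(z),\qquad \Sigma(z)=\sum_{i\ne o}\frac{\varepsilon_it_i\Pi_i}{(1-qt_iz)(1-t_i/z)} .
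$$
The poles of $\Sigma$ at $1/(qt_i)$ are cancelled by the product, and those at $t_i$ by \eqref{ker}. So $\Gamma$ is a Laurent polynomial. We have $\Sigma=\varepsilon_o\Pi_o/(qz)+O(z^{-2})$ at infinity and $\Sigma=\varepsilon_o\Pi_oz+O(z^2)$ at zero. By \eqref{ker}, $\breve Q\Sigma$ is bounded at both points. Hence $\Gamma$ involves only the powers $z^{-2},\dots,z^2$.

By oddness, $\breve W_1(q^{-1/2}z)=\breve W_0(z)\Gamma(1/z)$. Therefore $\cD_q(W_1g)=W_0R_0g$ with
$$
R_0g=\frac{\Gamma(z)\breve g(q^{1/2}z)-\Gamma(1/z)\breve g(q^{-1/2}z)}{(q^{1/2}-q^{-1/2})(z-z^{-1})/2}.
$$
The numerator is odd under $z\mapsto1/z$, so $R_0g$ is a polynomial in $x$ of degree at most $\deg g+1$.

Let $u=W_1g$. The function $\breve u$ is odd under $z\mapsto 1/z$ and holomorphic on $q^{1/2}\le|z|\le q^{-1/2}$. Put $z=e^{\mathrm i\theta}$ and $c^{-1}=2\mathrm i(q^{1/2}-q^{-1/2})$. For a scalar polynomial $p$, Cauchy's theorem gives
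\begin{align*}
\int_{-1}^1(\cD_qp)\,u\,dx&=c\int_{-\pi}^{\pi}\big(\breve p(q^{1/2}z)-\breve p(q^{-1/2}z)\big)\breve u(z)\,d\theta\\
&=c\int_{-\pi}^{\pi}\breve p(z)\big(\breve u(q^{-1/2}z)-\breve u(q^{1/2}z)\big)\,d\theta=-\int_{-1}^1p\,\cD_qu\,dx .
\end{align*}
Applied to the entries of $f^*$, this is \eqref{adj}.
\end{proof}

\subsection{Case $\cD=D$}
Let $F$ be a rational $N\times N$ matrix function with $\det F\not\equiv0$. If its principal part at a point, in a local coordinate $y$, is $\sum_{j\geq1}F_jy^{-j}$, its \emph{local degree} there is the rank of the block Hankel matrix $(F_{i+j-1})_{i,j\geq1}$. Let $\delta(F)$ be the sum of the local degrees of $F$ at the finite points and the local degree of $x^2F$ at infinity. The following is a standard fact on the McMillan degree.

\begin{lemma}\label{Ldeg}
$F^{-1}$ is a polynomial of degree at most two if and only if $\delta(F)=2N$.
\end{lemma}

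\begin{proof}
Locally $F=U_1\diag(y^{\nu_1},\dots,y^{\nu_N})U_2$ with $U_1,U_2$ holomorphic and invertible. The local degree is the dimension of the space of principal parts of $Fv$ with $v$ holomorphic, so it equals $\sum_i\max(-\nu_i,0)$. Take these exponents for $F$ at the finite points and for $x^2F$ at infinity. Their total sum is $-2N$, because the orders of $\det F$ add up to zero. Thus $\delta(F)=2N$ if and only if no exponent is positive. This means that $F^{-1}$ has no finite poles and $x^{-2}F^{-1}$ is bounded at infinity.
\end{proof}

\begin{lemma}\label{LJL}
Let $\alpha,\beta>-1$. Consider either
\begin{gather*}
W_k=x^{\alpha+k+2}(1-x)^{\beta+k+2}M_k\quad\text{on }(0,1),\\
M_k=\frac{\alpha+k+1}{\alpha+1}\,\frac{Y_2}{x^2}+\frac{Y_1}x+\frac{Z_1}{1-x}+\frac{\beta+k+1}{\beta+1}\,\frac{Z_2}{(1-x)^2},
\end{gather*}
or
\begin{gather*}
W_k=x^{\alpha+k+2}e^{-x}M_k\quad\text{on }(0,\infty),\\
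M_k=\frac{\alpha+k+1}{\alpha+1}\,\frac{Y_2}{x^2}+\frac{Y_1}x+Z_1+(x+k)Z_2,
\end{gather*}
with constant matrices $Y_i,Z_i$. Suppose that $M_0$ is positive definite on the interval and that $Q=M_0^{-1}$ is a polynomial of degree at most two. Then the OPS of $W_0$ is $D$-classical and satisfies \eqref{SR} with $\det c_n\neq0$ for $n\geq1$.
\end{lemma}

\begin{proof}
Letting $x$ tend to the end points gives $Y_2,Z_2\ge0$. So $M_k\ge M_0>0$, and each $W_k$ is a weight. Block row and column operations show that the ranks of
$$
\begin{pmatrix}Y_1&cY_2\\cY_2&0\end{pmatrix},\qquad \begin{pmatrix}Z_1&cZ_2\\cZ_2&0\end{pmatrix},\qquad
\begin{pmatrix}Y_1&Z_1+kZ_2&Z_2\\Z_1+kZ_2&Z_2&0\\Z_2&0&0\end{pmatrix}
$$
do not depend on $c\neq0$ or on $k$. Hence $\delta(M_k)=\delta(M_0)$, and by Lemma \ref{Ldeg} $M_k^{-1}$ is a polynomial of degree at most two. Thus $M_k$ satisfies the hypotheses on $M_0$, with parameters $\alpha+k$ and $\beta+k$.

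It now suffices to prove that $\Phi=W_0^{-1}W_1$ and $\Psi=W_0^{-1}W_1'$ are polynomials of degrees at most two and one. Indeed, $W_1$ vanishes at the end points, so integration by parts gives \eqref{adj} for $k=0$ with $R_0=\Phi D+\Psi$. The same then holds for every $k$, and Lemma \ref{Lshift} applies with $\pi=\Phi$ and $S=I$.

In the first case, $QM_0=I$ gives $Q(0)Y_2=Q(1)Z_2=0$. So
$$
QM_1=I+\frac{QY_2}{(\alpha+1)x^2}+\frac{QZ_2}{(\beta+1)(1-x)^2}
$$
has at most simple poles at $0$ and $1$, and is bounded at infinity. This settles $\Phi=x(1-x)QM_1$. Next,
$$
\Psi=(1-x)\,Q\big(xM_1'+(\alpha+3)M_1\big)-(\beta+3)\,xQM_1 .
$$
The function $xM_1'+(\alpha+3)M_1-(\alpha+2)M_0$ is holomorphic at $0$, and hence so is $\Psi$. By symmetry, $\Psi$ is holomorphic at $1$. At infinity $xM_1'+M_1=O(x^{-2})$, whence $\Psi=O(x)$.

In the second case, $QM_0=I$ shows that $QY_2/x$, $QZ_2$ and $Q(Z_1+xZ_2)$ are polynomials of degree at most one. The assertion then follows from
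\begin{align*}
\Phi&=xI+\frac{QY_2}{(\alpha+1)x}+xQZ_2,\\
\Psi&=(\alpha+2-x)I-\frac{QY_2}{(\alpha+1)x}+Q(Z_1+xZ_2)+(\alpha+3)QZ_2 .\qedhere
\end{align*}
\end{proof}

\subsection{Second order operators of a $D$-classical sequence}
In this subsection $(P_n)_{n\geq0}$ is an arbitrary irreducible $D$-classical OPS. For a linear map $\Lambda$ on $\cP$, put $\ad\Lambda=\Lambda x-x\Lambda$. Recall that $\Lambda$ is a differential operator of order at most $r$, with matrix polynomial coefficients, if and only if $\ad^{r+1}\Lambda=0$.

A map that sends $\cV_n^j$ into $\cV_n^k$ for all $n$ has an adjoint with respect to $\langle\cdot,\cdot\rangle_j$ and $\langle\cdot,\cdot\rangle_k$. (We set $\cV_n^k=0$ for $n<k$.) Since multiplication by $x$ is symmetric, the adjoint of such a differential operator is a differential operator of the same order. This use of adjoints goes back to \cite{GT,CY}.

In particular, \eqref{adj} defines a first order operator $R_k$. It maps $\cV_n^{k+1}$ onto $\cV_n^k$, so \eqref{rod} holds and
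$$
R_k=\Phi_kD+\Psi_k,\qquad\deg\Phi_k\le2,\quad\deg\Psi_k\le1 .
$$
Taking adjoints in $Dx-xD=1$, we get
\begin{equation}\label{Phi}
\langle f,g\rangle_{k+1}=\langle f,\Phi_kg\rangle_k .
\end{equation}
In particular $\det\Phi_k\not\equiv0$.

Let $\cH$ be the space of differential operators of order at most two that do not raise degrees. These are the operators $\Lambda=F_2D^2+F_1D+F_0$ with $\deg F_j\le j$. For such $\Lambda$ put
$$
\widehat\Lambda(t)=F_0+tF_1'+\tbinom t2F_2'',\qquad \Lambda^{[t]}=F_2D^2+(F_1+tF_2')D+\widehat\Lambda(t).
$$
The map $\Lambda\mapsto\Lambda^{[t]}$ is a bijection of $\cH$, and $D\Lambda^{[t]}=\Lambda^{[t+1]}D$. Let $V$ be the space of those $\Lambda\in\cH$ that preserve every $\cV_n$. For $\Lambda\in V$ we have $\Lambda P_n=P_n\widehat\Lambda(n)$. So $\Lambda$ is determined by the matrix polynomial $\widehat\Lambda$, and $\Lambda^{[k]}$ preserves every $\cV_n^k$. The latter statement has a converse.

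\begin{lemma}\label{Ldown}
If $\Lambda\in\cH$ and $\Lambda^{[k]}$ preserves every $\cV_n^k$, then $\Lambda\in V$.
\end{lemma}

\begin{proof}
The argument does not use irreducibility, so by induction we may take $k=1$. Then $\Lambda=\Lambda'+\eta$, where $\Lambda'$ preserves every $\cV_n$ and $\eta$ takes values in the constants $\C^N$.

Let $f\in\cV_n$ with $n\ge7$. By \eqref{TTRR}, $(\ad^3\Lambda')f\in\bigoplus_{j\ge4}\cV_j$. On the other hand, $(\ad^3\eta)f$ has degree at most three, and its coefficient of $x^3$ is $-\eta f$. The sum of the two is zero, so $\eta f=0$.

Suppose now that $\Lambda\cV_j\subset\cV_j$ for all $j>n$. By $\ad^3\Lambda=0$,
$$
\Lambda(x^3P_{n+3})=3x\Lambda(x^2P_{n+3})-3x^2\Lambda(xP_{n+3})+x^3\Lambda P_{n+3}.
$$
The columns on the right lie in $\bigoplus_{j\ge n}\cV_j$. Modulo this space, the left side is $(\Lambda P_n)C_{n+1}C_{n+2}C_{n+3}$. As $\Lambda$ does not raise degrees, $\Lambda\cV_n\subset\cV_n$. Descending induction finishes the proof.
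\end{proof}

By Lemma \ref{Ldown}, we can define $\Lambda_k\in V$ by $\Lambda_k^{[k]}=R_kD$. Then $\widehat\Lambda_k(k)=0$, and by \eqref{adj} the eigenvalues of $\widehat\Lambda_k(n)$ are negative for $n>k$.

\begin{lemma}\label{Lcomm}
{\rm(a)} If $\Lambda\in V$ and $\widehat\Lambda(k)=0$, then $\Lambda$ is a scalar multiple of $\Lambda_k$.

{\rm(b)} The operators $\Lambda_0,\Lambda_1,\dots$ commute, and $\Lambda_m^{[k]}$ is symmetric with respect to $W_k$ for all $m$ and $k$.
\end{lemma}

\begin{proof}
(a) We have $\Lambda^{[k]}=RD$, where $R$ has order at most one and maps $\cV_n^{k+1}$ into $\cV_n^k$. The adjoint of $R$ has order at most one and lowers degrees. So it equals $GD$ for a constant matrix $G$, and $G$ preserves every $\cV_n^{k+1}$. By Lemma \ref{Ldown}, $GP_n=P_nG$ for all $n$. Hence $G$ is scalar, and $R$ is a multiple of $R_k$.

(b) By Lemma \ref{Ldown}, there is an involution $\sigma_k$ of $V$ such that $(\sigma_k\Lambda)^{[k]}$ is the $W_k$-adjoint of $\Lambda^{[k]}$. Take adjoints in $D\Lambda^{[k]}=\Lambda^{[k+1]}D$, multiply on the right by $D$, and apply the result to $D^kP_n$. This gives
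\begin{equation}\label{sigma}
\widehat{\sigma_{k+1}\Lambda}(n)=\widehat\Lambda_k(n)^{-1}\;\widehat{\sigma_k\Lambda}(n)\;\widehat\Lambda_k(n),\qquad n>k .
\end{equation}
Let $m>k$ and take $\Lambda=\sigma_k\Lambda_m$. The right side of \eqref{sigma} vanishes at $n=m$, so $\sigma_{k+1}\Lambda=c\Lambda_m$ by (a). Comparing traces at $n=m+1$ gives $c=1$. Thus $\widehat\Lambda_k(n)$ and $\widehat\Lambda_m(n)$ commute for $n>k$, and hence for all $n$. So $\Lambda_k$ and $\Lambda_m$ commute.

Now \eqref{sigma} shows that, for any $m$ and $k$, $\sigma_k\Lambda_m=\Lambda_m$ if and only if $\sigma_{k+1}\Lambda_m=\Lambda_m$. Since $\sigma_m\Lambda_m=\Lambda_m$, the last assertion follows.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{LQ}, each $W_k$ is a weight. By Lemmas \ref{Lshift} and \ref{LAW}, the OPS is $\cD_q$-classical and satisfies the Rodrigues formula
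$$
\cD_q^nW_n=W\,R_0\cdots R_{n-1}I=WP_nE_n'
$$
with $E_n'$ invertible. The scalar Rodrigues formula \cite[Section 14.1]{KLS} reads
$$
w(x;\bt)\,p_n(x;\bt)=\Big(\frac{q-1}2\Big)^nq^{n(n-1)/4}\,\cD_q^n\,w(x;q^{n/2}\bt).
$$
Its constant does not depend on $\bt$. Applying it to each term of $W_n$, we obtain \eqref{explicit}.

The matrix $W/w(x;\bt)$ is a polynomial, so by Lemma \ref{Lint} $G$ is an intertwiner if and only if $MG=G'\widetilde M$ for some $G'$. Taking residues, this means that $\Pi_iG=G'\widetilde\Pi_i$ for $i\neq o$. Since $\sum_i\varepsilon_i\Pi_i=0$, the same then holds for $i=o$. Adding the relations for $i=1$ and $i=2$ gives $G'=G$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use repeatedly that $K^2g=g\widetilde K^2$ implies $Kg=g\widetilde K$ when $K$ and $\widetilde K$ are positive definite. In all three cases it will be clear that the matrices \eqref{wild} are intertwiners, so we only prove that there are no others.

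{\sc Case (i).} On $\C^m\oplus\C^m\oplus\C^m$, let $\Pi_3,\Pi_4,\Pi_5$ be the projections onto the three summands. Let $\Pi_1$ be the orthogonal projection onto $\{(Kv,v,Lv):v\in\C^m\}$, and let $\Pi_2=I-\Pi_1$. Take $\bt=(a,q^{1/2}a,0,-q^{1/2}b,-b)$. By Theorem \ref{T1}, the OPS is $\cD_q$-classical.

By the same theorem, an intertwiner has the form $G=\diag(g_1,g_2,g_3)$, where $G$ maps $\ran\widetilde\Pi_1$ into $\ran\Pi_1$ and $G^*$ maps $\ran\Pi_1$ into $\ran\widetilde\Pi_1$. These inclusions give $g_1\widetilde K=Kg_2$ and $Kg_1=g_2\widetilde K$. So $K^2g_2=g_2\widetilde K^2$, whence $Kg_2=g_2\widetilde K$ and $g_1=g_2$. Likewise $Lg_2=g_2\widetilde L$ and $g_3=g_2$.

It remains to prove \eqref{SR}. Define an invertible matrix $S$ by
$$
S(Kv,v,Lv)=(0,-Lv,v),\qquad S(v,0,0)=(v,0,0),\qquad S(0,0,v)=(0,v,0).
$$
Then
\begin{equation}\label{S}
\ran(S\Pi_1)\subset\ran\Pi_2,\qquad S\Pi_3=\Pi_3,\qquad \ran(S\Pi_5)=\ran\Pi_4 .
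\end{equation}
Let $M_1$ be given by \eqref{M} with $q^{1/2}\bt$ in place of $\bt$. For our parameters, $w(x;q^{3/2}\bt)/w(x;q\bt)=\ell_{qa}\ell_{-qb}$. Therefore
$$
\pi:=W_0^{-1}SW_1=\ell_{qa}\,\ell_{-qb}\;QSM_1 .
$$
The terms of $M_1$ containing $\Pi_2$ and $\Pi_4$ have denominators $\ell_{qa}$ and $\ell_{-qb}$, which cancel. The terms containing $\Pi_1$ and $\Pi_5$ have their poles at $x_2$ and $x_4$, respectively, and these poles cancel by \eqref{S} and \eqref{ker}. Finally, $QSM_1$ is bounded at infinity, by \eqref{Minf} applied to $M_1$, together with \eqref{S} and \eqref{ker}. Thus $\pi$ is a polynomial of degree at most two, and Lemma \ref{Lshift} gives \eqref{SR}.

{\sc Cases (ii) and (iii).} The weights \eqref{WJ} and \eqref{WL} are $x^{\alpha+2}(1-x)^{\beta+2}M_0$ and $x^{\alpha+2}e^{-x}M_0$, where
$$
M_0=J^{-1}U\diag(I,I,sI)\,U^*J^{-1},\qquad U=\begin{pmatrix}I&K&L\\0&I&0\\0&0&I\end{pmatrix}.
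$$
Here $J=\diag(xI,(1-x)I,I)$ and $s=1/(1-x)$ in case (ii), while $J=\diag(I,xI,xI)$ and $s=x$ in case (iii). Clearly $M_0$ is positive definite and has the form required in Lemma \ref{LJL}. The matrix $U^{-1}J$ has degree one, and its last block row is $(0,0,I)$ in case (ii) and $(0,0,xI)$ in case (iii). So
$$
M_0^{-1}=(U^{-1}J)^*\diag(I,I,s^{-1}I)\,U^{-1}J
$$
is a polynomial of degree at most two. By Lemma \ref{LJL}, the OPS is $D$-classical and satisfies \eqref{SR}.

Let $G$ be an intertwiner, so that $M_0G=G'\widetilde M_0$ by Lemma \ref{Lint}. The same relation holds for each of the coefficients $Y_i,Z_i$. We first show that $G$ and $G'$ are block diagonal. In case (ii) this follows from
$$
Y_2=\diag(I+K^2+L^2,0,0),\qquad Z_2=\diag(0,I,0),\qquad Z_1-Y_1=\diag(0,0,I).
$$
In case (iii),
$$
Z_2=\diag(L^2,0,0),\qquad Y_2=\diag(0,I,0),\qquad Y_1=\begin{pmatrix}0&K&0\\K&0&0\\0&0&I\end{pmatrix}.
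$$
The relations for $Z_2$ and $Y_2$ show that the off-diagonal blocks vanish in the first two block rows of $G$ and in the first two block columns of $G'$. The relation for $Y_1$ then gives $G_{31}=G_{32}=0$ and $G'_{13}=G'_{23}=0$.

Write $G=\diag(g_1,g_2,g_3)$ and $G'=\diag(g_1',g_2',g_3')$. We can now cancel $J$ and separate the coefficients of $1$ and $s$. We obtain
\begin{gather*}
(I+K^2)g_1=g_1'(I+\widetilde K^2),\qquad Kg_2=g_1'\widetilde K,\qquad Kg_1=g_2'\widetilde K,\qquad g_2=g_2',\\
L^2g_1=g_1'\widetilde L^2,\qquad Lg_3=g_1'\widetilde L .
\end{gather*}
Hence $K^2g_1=Kg_2\widetilde K=g_1'\widetilde K^2$, and the first relation gives $g_1'=g_1$. It follows that $Kg_1=g_1\widetilde K$, $Lg_1=g_1\widetilde L$ and $g_1=g_2=g_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The idea is to interpolate the operators $\Lambda_k$ by a polynomial in $k$ and to examine its behaviour as $k\to\infty$.

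{\sc Step 1. Interpolation.} Let $V_\R$ be the real span of $\Lambda_0,\Lambda_1,\dots$, a finite dimensional space. The $\R$-linear map $\Lambda\mapsto\widehat\Lambda(t)$ on $V_\R$ depends polynomially on $t$ and is not injective for $t=0,1,2,\dots$. So it is not injective over $\R(t)$. Hence there is a polynomial $\Xi_t$ in $t$, with coefficients in $V_\R$, such that $\widehat{\Xi_t}(t)=0$. After removing common factors, we may assume that $\Xi_t\neq0$ for every $t$. By Lemma \ref{Lcomm}(a), $\Xi_k=\gamma_k\Lambda_k$ with $\gamma_k\neq0$. Write
$$
\Xi_t^{[t]}=\big(\Phi(t)D+\Psi(t)\big)D ,
$$
where $\Phi(t)$ and $\Psi(t)$ are matrix polynomials in $t$ and $x$. Then $\Phi(k)=\gamma_k\Phi_k$ and $\Psi(k)=\gamma_k\Psi_k$.

Let $d$ be the degree of $\Phi(t)$ in $t$, and let
$$
\Omega=\phi D^2+\psi D+\chi\in V_\R
$$
be the coefficient of $t^d$ in $\Xi_t$. Thus $\phi\neq0$ is the coefficient of $t^d$ in $\Phi(t)$. Equation \eqref{hyp} holds with $\lambda_n=\widehat\Omega(n)$, and $\Omega^{[k]}$ is symmetric with respect to $W_k$ for every $k$, by Lemma \ref{Lcomm}(b). We have to show that $\phi$ is scalar.

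{\sc Step 2. Diagonalization.} By Lemma \ref{Lcomm}(b), the coefficients $F_2=\frac12\ad^2\Lambda^{[k]}$ of the operators $\Lambda\in V_\R$ commute with one another, and are symmetric with respect to every $W_k$. Any polynomial in such an $F_2$ with coefficients in $\R[x]$ is symmetric, so it is zero if it is nilpotent. Therefore the minimal polynomial of $F_2$ over $\R(x)$ is squarefree.

It follows that all these matrices are simultaneously diagonalizable over an algebraic closure $\mathbb K$ of $\C(x)$. In a suitable basis of $\mathbb K^N$, independent of $t$,
$$
\Phi(t)=\diag\big(\varphi_1(t),\dots,\varphi_N(t)\big),\qquad 0\ne\varphi_i\in\mathbb K[t].
$$

{\sc Step 3. $\phi$ is scalar.} Define a rational function of $t$ and $x$ by
$$
X(t)=\phi'+[\Phi(t)^{-1}\Psi(t),\phi],
$$
where the prime denotes $d/dx$. Since $\phi$ commutes with $\Phi_k$, we have $R_k\phi-\phi R_k=\Phi_kX(k)$. Taking adjoints in $D\phi-\phi D=\phi'$ and using \eqref{Phi}, we get
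\begin{equation}\label{X}
\langle\phi'f,g\rangle_{k+1}=\langle f,\Phi_kX(k)g\rangle_k=\langle f,X(k)g\rangle_{k+1}.
\end{equation}
Here $f\in\cP$ and $g\in p\cP$, where $p$ is any nonzero real polynomial that clears the denominators involved. For $k\ge1$, \eqref{Phi} and \eqref{X} also give
$$
\langle\phi'f,g\rangle_{k+1}=\langle\phi'f,\Phi_kg\rangle_k=\langle f,X(k-1)\Phi_kg\rangle_k .
$$
Hence $\Phi(t)X(t)=X(t-1)\Phi(t)$ for $t=1,2,\dots$, and therefore identically in $t$. In the basis of Step 2 this reads
$$
\varphi_i(t)X_{ij}(t)=X_{ij}(t-1)\varphi_j(t).
$$
If $X_{ij}\neq0$, then $X_{ij}(t-1)/X_{ij}(t)$ takes the value $1$ at $t=\infty$. So $\varphi_i$ and $\varphi_j$ have the same leading term, and in particular the same coefficient of $t^d$. This says that $[X(t),\phi]=0$.

By \eqref{X}, $\langle[\phi,\phi']f,g\rangle_{1}=\langle f,[X(0),\phi]g\rangle_1=0$. Taking $g=p^2[\phi,\phi']f$, we conclude that $[\phi,\phi']=0$. The definition of $X$ now gives $[\phi,[\phi,\Phi_k^{-1}\Psi_k]]=0$. As $\phi$ is diagonalizable, it commutes with $\Phi_k^{-1}\Psi_k$, and hence with $\Psi_k$.

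Let $e\neq0$ be a spectral projection of $\phi$ over $\mathbb K$. It is a polynomial in $\phi$, so it commutes with $\phi'$, $\Phi_k$ and $\Psi_k$. The derivation $d/dx$ extends to $\mathbb K$, with field of constants $\C$. Differentiating $[\phi,e]=0$ shows that $e'$ commutes with $\phi$, and hence with $e$. Differentiating $e^2=e$ then gives $(I-2e)e'=0$, so $e'=0$. Thus $e$ is a constant matrix that commutes with every $R_k$. By \eqref{rod}, it preserves every $\cV_n$, so $eP_n=P_ne$. Irreducibility forces $e=I$. Therefore $\phi$ is scalar, and it is real because it is symmetric. This proves the first part of the theorem.

{\sc Step 4. Bounded support.} By \eqref{Phi}, $W_{k+1}$ and $W_k\Phi_k$ have the same moments. If $W_0$ has bounded support, it follows by induction that every $W_k$ has bounded support and that $W_{k+1}=W_k\Phi_k$. The operator $\ad\Omega^{[k]}=2\phi D+\psi+k\phi'$ is skew-symmetric with respect to $W_k$. Since polynomials are dense in $C^1$ of a compact interval, this fact and \eqref{adj} give, in the sense of distributions,
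$$
2(\phi W_k)'=\psi^*W_k+W_k\psi+2k\phi'W_k,\qquad W_{k+1}'=W_k\Psi_k .
$$
On an open interval free of zeros of $\phi$, the solutions of the first equation are $\phi^{k-1}T^*H_kT$, with $H_k$ constant and $T$ a fixed fundamental solution of $2\phi T'=T\psi$. On an unbounded interval, $H_k$ must vanish. As the support of $W$ is infinite, $\phi$ has two distinct real zeros and the support is the interval between them. We may therefore assume that $\phi=x(1-x)$, and \eqref{form} holds with $H_k\geq0$.

Choose $x_0\in(0,1)$ with $\det\Phi_k(x_0)\neq0$, and suppose that $v^*W_{k+1}(x_0)=0$. The equation $W_{k+1}'=W_{k+1}\Phi_k^{-1}\Psi_k$ and analyticity give $v^*W_{k+1}=0$ on $(0,1)$. Then $\phi v$ has norm zero, so $v=0$. Thus $H_{k+1}>0$, and $W_1=W_0\Phi_0$ gives $H_0>0$.

Multiplying $T$ on the left by a constant matrix, we may take $H_0=I$. We have
$$
H_k^{-1}H_{k+1}=\phi^{-1}\,T\Phi_kT^{-1},
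$$
and the $\Phi_k$ commute. So the Hermitian matrices $H_k$ commute, and a further unitary factor in $T$ makes them all diagonal. Finally, let $h(t)$ be the value of $\phi^{-1}T\Phi(t)T^{-1}$ at $x=1/2$. It is a polynomial in $t$, and $h(k)=\gamma_kH_k^{-1}H_{k+1}$ for every $k$. Hence $h$ is diagonal, and $H_k$ is a scalar multiple of $h(0)\cdots h(k-1)$.
\end{proof}

\end{document}
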